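\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbf{K}}
\newcommand{\Rb}{\overline{\mathbf{R}}}

\title{Integral kernels of transmutation operators\\ and ordinary power series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Kravchenko and Torba which expands the kernel of a Delsarte transmutation operator in generalized wave polynomials, with exact formulae for the coefficients. On the line $x=0$ this expansion and its counterpart for the Darboux associated kernel become ordinary power series, and between them they contain every coefficient. Thus a single estimate for the Goursat problem, taken on the whole square, gives both the convergence and the coefficients. No pseudoanalytic functions, generalized Taylor formulae or mapping properties of transmutation operators are used.
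\end{abstract}

\section{Introduction}

Transmutation operators go back to the work of J.~Delsarte \cite{Delsarte} and have become a standard instrument of Sturm--Liouville theory (see \cite{Levitan}, \cite{Marchenko}). The operator which intertwines $-\frac{d^2}{dx^2}+q(x)$ with $-\frac{d^2}{dx^2}$ is of Volterra type. Its kernel is determined by a Goursat problem, which can seldom be solved explicitly.

In \cite[Section 8]{KT} Kravchenko and Torba proved that the kernel $\K_f$ is the sum of a uniformly convergent series in the generalized wave polynomials of \cite{KKTT}, provided its Goursat data expand in the traces of these polynomials. They expressed the coefficients through the derivatives at the origin of $\K_f$ and of the Darboux associated kernel $\K_{1/f}$, and computed these derivatives from the potentials. Their proof relies on the mapping and commutation properties of transmutation operators from \cite{CKT}, \cite{KrT2012}, on a Goursat-to-Goursat operator and its inverse, on transmutations for a hyperbolic Vekua equation, and on a Taylor formula for the Bers derivatives of bicomplex pseudoanalytic functions.

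Part of this machinery was later removed by the same authors. They showed in \cite{KT2015} that one set of coefficients serves to approximate both kernels. In \cite[Section 8]{KT2016}, the work closest to this note, they derived their approximation theorems from the well-posedness of the Goursat problem, without inverse operators or pseudoanalytic functions. The same principle is applied to Dirac systems in \cite{GT}. To determine the coefficients of an exact expansion, however, \cite[Section 4]{KT2016} develops another generalized Taylor theory, for the traces of the polynomials.

In this note we show that no generalized Taylor theory is needed. The transmutation operator uses its kernel only for $|t|\le|x|$, but the Goursat estimate holds on the whole square $|x|,|t|\le b$, and in particular on the line $x=0$. There every generalized wave polynomial is either zero or a power of $t$. The series for $\K_f$ then displays half of the coefficients as ordinary Taylor coefficients, and the series for $\K_{1/f}$ displays the other half. The two kernels have to be compared only on the characteristics, where both are known explicitly. The result is the complete theorem of \cite{KT}, including its recurrent and direct formulae.

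The use of the Goursat estimate and the simultaneous approximation of the two kernels are due to the papers just cited. The derivation of the coefficient formulae from them by restriction to $x=0$ is, to our knowledge, new. The derivatives at the origin are evaluated by the Leibniz rule computation of \cite{KT}, which we reduce to one identity and one induction. All statements used are proved below.

Section \ref{SectKernels} introduces the kernels and the polynomials. In Section \ref{SectDer} the derivatives at the origin are computed. Section \ref{SectMain} contains the main theorem, its proof and an example.

\section{Transmutation kernels and generalized wave polynomials}\label{SectKernels}

Let $q_f\in C^\infty[-b,b]$ be complex valued, and let $f$ be a solution of $f''=q_ff$ without zeros on $[-b,b]$ such that $f(0)=1$. Put $h=f'(0)$ and $p=f'/f$. The function $1/f$ satisfies the same assumptions, with $-h$ in place of $h$ and with the Darboux associated potential $q_{1/f}=2p^2-q_f$. We have
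\begin{equation}\label{Riccati}
q_f=p^2+p',\qquad q_{1/f}=p^2-p'.
\end{equation}
We write $\Rb=[-b,b]^2$, $\square=\partial_x^2-\partial_t^2$, and $\|\cdot\|$ for the maximum norm. The traces of a function $w$ on the diagonals of $\Rb$ are denoted by $w^\pm(x)=w(x,\pm x)$.

\subsection{The Goursat problem}

The following lemma is classical (cf.\ \cite[Chap.~1]{Marchenko}). We prove it by the familiar device of an exponential weight.

\begin{lemma}\label{LemGoursat}
Let $r,\alpha,\beta\in C^\infty[-b,b]$ and $\alpha(0)=\beta(0)$. The problem
\[
(\square-r(x))w=0\ \text{ in }\Rb,\qquad w^+=\alpha,\quad w^-=\beta
\]
has a unique $C^2$ solution. This solution is infinitely differentiable, and
\begin{equation}\label{estimate}
\|w\|\le C\max\bigl(\|w^+\|,\|w^-\|\bigr),
\end{equation}
where $C$ depends only on $b$ and $\|r\|$.
\end{lemma}

\begin{proof}
In the variables $\xi=(x+t)/2$, $\eta=(x-t)/2$ the square is $|\xi|+|\eta|\le b$ and $\square=\partial_\xi\partial_\eta$. For $W(\xi,\eta)=w(x,t)$ the problem reads
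\begin{equation}\label{inteq}
W(\xi,\eta)=\alpha(\xi)+\beta(\eta)-\alpha(0)+\int_0^\xi\!\!\int_0^\eta r(\xi'+\eta')W(\xi',\eta')\,d\eta'\,d\xi'.
\end{equation}
Choose $\kappa>0$ with $\kappa^2\ge2\|r\|$. With respect to the norm $\max e^{-\kappa(|\xi|+|\eta|)}|W|$ the integral operator has norm at most $\|r\|/\kappa^2\le1/2$. Hence \eqref{inteq} has a unique continuous solution, and \eqref{estimate} holds with $C=6e^{\kappa b}$. If $W\in C^k$, then differentiation of \eqref{inteq} shows that $\partial_\xi W,\partial_\eta W\in C^k$. Thus $W\in C^\infty$.
\end{proof}

The kernel of the transmutation operator $T_fy(x)=y(x)+\int_{-x}^x\K_f(x,t)y(t)\,dt$ is defined, as in \cite{CKT}, \cite{KrT2012}, \cite{KT}, to be the solution in $\Rb$ of the problem
\begin{equation}\label{kernel}
(\square-q_f(x))\K_f=0,\qquad \K_f^+(x)=\frac h2+\frac12\int_0^xq_f(s)\,ds,\qquad \K_f^-(x)=\frac h2.
\end{equation}
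The kernel $\K_{1/f}$ solves the same problem with $q_{1/f}$ and $-h$ in place of $q_f$ and $h$. The operators themselves will play no role.

\subsection{Generalized wave polynomials}

Set $\varphi_0=f$, $\psi_0=1/f$ and, for $n\ge1$,
\[
\varphi_n(x)=nf(x)\int_0^x\frac{\psi_{n-1}(s)}{f(s)}\,ds,\qquad
\psi_n(x)=\frac n{f(x)}\int_0^xf(s)\varphi_{n-1}(s)\,ds.
\]
These are the functions $\varphi_n$, $\psi_n$ of \cite{KT}. In the notation used there, $(\varphi_n/f,\,f\psi_n)$ equals $(X^{(n)},\widetilde X^{(n)})$ for odd $n$ and $(\widetilde X^{(n)},X^{(n)})$ for even $n$. Let
\[
P_n(x,t)=\sum_{k=0}^n\binom nk\varphi_{n-k}(x)t^k,\qquad
Q_n(x,t)=\sum_{k=0}^n\binom nk\psi_{n-k}(x)t^k.
\]
The generalized wave polynomials \cite{KKTT}, \cite{KT} are $u_0=P_0$, $v_0=Q_0$ and, for $n\ge1$, the even part $u_{2n-1}$ and the odd part $u_{2n}$ of $P_n$ with respect to $t$, together with the even part $v_{2n-1}$ and the odd part $v_{2n}$ of $Q_n$.

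Given complex numbers $c_n$, $b_n$, $n\ge0$, consider the sums
\begin{equation}\label{sums}
U_N=c_0u_0+\sum_{n=1}^N(c_nu_{2n-1}+b_nu_{2n}),\qquad
V_N=b_0v_0+\sum_{n=1}^N(b_nv_{2n-1}+c_nv_{2n}).
\end{equation}
Since $\varphi_k(0)=\psi_k(0)=0$ for $k\ge1$, we have $P_n(0,t)=Q_n(0,t)=t^n$. Therefore
\begin{equation}\label{axis}
\begin{aligned}
U_N(0,t)&=c_0+b_1t+c_2t^2+b_3t^3+\cdots,\\
V_N(0,t)&=b_0+c_1t+b_2t^2+c_3t^3+\cdots,
\end{aligned}
\end{equation}
where both sums end with the term in $t^N$.

The next lemma is the component form of the Vekua equation for formal powers \cite{KRT}, \cite{KT}.

\begin{lemma}\label{LemPoly}
The sums \eqref{sums} satisfy
\begin{equation}\label{system}
(\partial_x-p)U_N=\partial_tV_N,\qquad(\partial_x+p)V_N=\partial_tU_N.
\end{equation}
Consequently $(\square-q_f)U_N=0$ and $(\square-q_{1/f})V_N=0$.
\end{lemma}

\begin{proof}
By definition, $\varphi_n'-p\varphi_n=n\psi_{n-1}$ and $\psi_n'+p\psi_n=n\varphi_{n-1}$. Hence
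\[
(\partial_x-p)P_n=nQ_{n-1}=\partial_tQ_n,\qquad(\partial_x+p)Q_n=nP_{n-1}=\partial_tP_n,
\]
all these expressions being zero for $n=0$. Taking even and odd parts in $t$, we see that the pairs $(u_0,0)$, $(0,v_0)$, $(u_{2n-1},v_{2n})$ and $(u_{2n},v_{2n-1})$ solve \eqref{system}. The last assertion follows because $(\partial_x+p)(\partial_x-p)=\partial_x^2-q_f$ and $(\partial_x-p)(\partial_x+p)=\partial_x^2-q_{1/f}$ by \eqref{Riccati}.
\end{proof}

\section{Derivatives of the kernel at the origin}\label{SectDer}

Let $\nu=(n_1,\dots,n_\ell)$, $\ell\ge0$, be an unordered list of non-negative integers, and let $|\nu|=n_1+\dots+n_\ell$. For an integer $d\ge0$ we call $d+|\nu|+2\ell$ the \emph{order} of the pair $(d,\nu)$. A sum over $k\in\nu$ runs over the distinct entries of $\nu$, and $\nu\setminus k$ is the list with one copy of $k$ deleted. We put $\delta(0)=1$ and $\delta(d)=0$ for $d\ne0$.

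Define numbers $S_{d;\nu}$ by induction on the order: $S_{0;()}=1/2$ and, for all other pairs,
\begin{equation}\label{Srec}
S_{d;\nu}=\bigl(1+(-1)^{|\nu|}\delta(d-1)\bigr)S_{d-1;\nu}+\sum_{k\in\nu}\binom{d+k}kS_{d+k+1;\nu\setminus k},
\end{equation}
where $S_{-1;\nu}=0$. In particular, $S_{d;()}=1$ for $d\ge1$. This is the recurrence for the numbers $S^n_{\ell;d;(n_1,\dots,n_\ell)}$ of \cite{KT}. We omit the indices $n$ (the order) and $\ell$, since $(d,\nu)$ determines them.

\begin{proposition}[\cite{KT}]\label{PropDer}
Put $q_f^{(-1)}(0)=h$. For every $n\ge0$,
\begin{equation}\label{dtK}
\partial_t^n\K_f(0,0)=\frac1{2^{n+1}}\sum_{(d,\nu)\text{ of order }n}(-1)^\ell\bigl(1+(-1)^n\delta(d)\bigr)S_{d;\nu}\,q_f^{(d-1)}(0)\prod_{i=1}^\ell q_f^{(n_i)}(0),
\end{equation}
the term with $\ell=0$ in the sum being $q_f^{(n-1)}(0)$. For $\ell\ge1$,
\begin{multline}\label{Sdirect}
S_{d;\nu}=\sum_{\sigma}\ \sum_{d_1=0}^d\ \sum_{d_2=0}^{d_1+\sigma_1+1}\cdots\sum_{d_\ell=0}^{d_{\ell-1}+\sigma_{\ell-1}+1}\\
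\prod_{i=1}^\ell\binom{d_i+\sigma_i}{\sigma_i}\Bigl(1+(-1)^{\sigma_i+\dots+\sigma_\ell}\delta(d_i)\bigl(1-\delta(d)\delta(i-1)\bigr)\Bigr),
\end{multline}
where $\sigma=(\sigma_1,\dots,\sigma_\ell)$ runs over the distinct orderings of $\nu$.
\end{proposition}

\begin{proof}
We use the variables $\xi,\eta$ of Lemma \ref{LemGoursat}. Put $D=\partial_\xi-\partial_\eta=2\partial_t$ and $E_d^{\epsilon}=(\partial_\xi^d+\epsilon\,\partial_\eta^d)\K_f$, where $\epsilon=\pm1$. For all $d\ge0$,
\begin{equation}\label{step}
DE_d^\epsilon=\bigl(1+\epsilon\delta(d)\bigr)E_{d+1}^{-\epsilon}-\sum_{\substack{j+k=d-1\\ j,k\ge0}}\binom{j+k}kq_f^{(k)}(x)E_j^{-\epsilon}.
\end{equation}
Indeed, for $d=0$ both sides equal $(1+\epsilon)D\K_f$. For $d\ge1$ the equation $\partial_\xi\partial_\eta\K_f=q_f\K_f$ gives $DE_d^\epsilon=E_{d+1}^{-\epsilon}-(\partial_\xi^{d-1}-\epsilon\,\partial_\eta^{d-1})(q_f\K_f)$, and the Leibniz rule applies.

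Write $q_\nu=\prod_iq_f^{(n_i)}(x)$, so that $Dq_\nu=0$. We claim that
\begin{equation}\label{Dn}
D^n\K_f=\sum_{(d,\nu)\text{ of order }n}(-1)^\ell S_{d;\nu}\,q_\nu E_d^{\epsilon},\qquad\epsilon=(-1)^n.
\end{equation}
For $n=0$ this says $\K_f=\frac12E_0^{1}$. Apply $D$ to \eqref{Dn} and use \eqref{step}. A term $q_\nu E_d^{-\epsilon}$ with $(d,\nu)$ of order $n+1$ arises from $(d-1,\nu)$ with the factor $1+\epsilon\delta(d-1)$, and from each $(d+k+1,\nu\setminus k)$, $k\in\nu$, with the factor $-\binom{d+k}k$. If $d=1$, then $\epsilon=(-1)^{|\nu|}$. So by \eqref{Srec} its coefficient is $(-1)^\ell S_{d;\nu}$, which proves \eqref{Dn}. The Goursat data in \eqref{kernel} give $E_d^\epsilon(0,0)=\frac12(1+\epsilon\delta(d))q_f^{(d-1)}(0)$, and \eqref{dtK} follows.

For a fixed non-empty $\nu$, regard \eqref{Srec} as a first order recurrence in $d$. Its multiplier equals $1$ except at the step from $0$ to $1$, so
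\[
S_{d;\nu}=\sum_{k\in\nu}\sum_{j=0}^d\binom{j+k}k\Bigl(1+(-1)^{|\nu|}\delta(j)\bigl(1-\delta(d)\bigr)\Bigr)S_{j+k+1;\nu\setminus k}.
\]
Apply this equality $\ell$ times, naming the summation indices $(k,j)=(\sigma_i,d_i)$ the $i$-th time. From the second time on, the first index of $S$ is positive, and the factor left at the end is $S_{d_\ell+\sigma_\ell+1;()}=1$. This gives \eqref{Sdirect}.
\end{proof}

\section{Series representation of the kernels}\label{SectMain}

We can now prove the main result of \cite{KT}, together with the companion expansion of $\K_{1/f}$.

\begin{theorem}\label{ThMain}
Let $q_f\in C^\infty[-b,b]$ be complex valued, let $f$ be a non-vanishing solution of $f''=q_ff$ on $[-b,b]$ with $f(0)=1$, and let $h=f'(0)$. Assume that
\begin{align}
g_1(x):=\frac h2+\frac14\int_0^xq_f(s)\,ds&=c_0u_0(x,x)+\sum_{n=1}^\infty c_nu_{2n-1}(x,x),\label{g1}\\
g_2(x):=\frac14\int_0^xq_f(s)\,ds&=\sum_{n=1}^\infty b_nu_{2n}(x,x),\label{g2}
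\end{align}
where both series converge uniformly on $[-b,b]$. Put $b_0=h/2$. Then
\begin{align}
\K_f&=c_0u_0+\sum_{n=1}^\infty(c_nu_{2n-1}+b_nu_{2n}),\label{Kf}\\
-\K_{1/f}&=b_0v_0+\sum_{n=1}^\infty(b_nv_{2n-1}+c_nv_{2n}),\label{K1f}
\end{align}
with uniform convergence in $\Rb$, and
\begin{equation}\label{coeffs}
\begin{aligned}
c_n&=\frac{\partial_t^n\K_f(0,0)}{n!},&\qquad b_n&=-\frac{\partial_t^n\K_{1/f}(0,0)}{n!}&\qquad&\text{for even }n,\\
c_n&=-\frac{\partial_t^n\K_{1/f}(0,0)}{n!},& b_n&=\frac{\partial_t^n\K_f(0,0)}{n!}&&\text{for odd }n.
\end{aligned}
\end{equation}
The derivatives are given by \eqref{dtK} for $(q_f,h)$ and for $(q_{1/f},-h)$ respectively, with the numbers $S_{d;\nu}$ determined by either \eqref{Srec} or \eqref{Sdirect}.
\end{theorem}

\begin{proof}
Consider the remainders $Y_N=\K_f-U_N$ and $Z_N=-\K_{1/f}-V_N$. By Lemma \ref{LemPoly} they satisfy $(\square-q_f)Y_N=0$ and $(\square-q_{1/f})Z_N=0$. Setting $x=0$ in \eqref{g1} gives $c_0=h/2$, so both remainders vanish at the origin. By the parity of the $u_n$ in $t$, the assumptions say that $U_N^\pm\to g_1\pm g_2=\K_f^\pm$ uniformly. Thus $\|Y_N^\pm\|\to0$.

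To pass from $Y_N^\pm$ to $Z_N^\pm$, consider the relations
\begin{equation}\label{diag}
(U^\pm\mp V^\pm)'=p\,(U^\pm\pm V^\pm).
\end{equation}
They hold for $(U,V)=(U_N,V_N)$, because $(\partial_x\pm\partial_t)(U_N\mp V_N)=p\,(U_N\pm V_N)$ by \eqref{system}. They also hold for $(U,V)=(\K_f,-\K_{1/f})$, because by \eqref{Riccati} and \eqref{kernel}
\[
\K_f^++\K_{1/f}^+=\int_0^xp^2\,ds,\qquad\K_f^+-\K_{1/f}^+=p,\qquad\K_f^-=-\K_{1/f}^-=\frac h2.
\]
Hence they hold for $(Y_N,Z_N)$. Written as $\bigl(f\,(Y_N^\pm\mp Z_N^\pm)\bigr)'=2f'Y_N^\pm$ and integrated, they give
\[
\pm Z_N^\pm(x)=Y_N^\pm(x)-\frac2{f(x)}\int_0^xf'(s)Y_N^\pm(s)\,ds.
\]
So $\|Z_N^\pm\|\to0$ as well. By \eqref{estimate}, $Y_N\to0$ and $Z_N\to0$ uniformly in $\Rb$, which proves \eqref{Kf} and \eqref{K1f}.

Now put $x=0$. By \eqref{axis}, for $|t|\le b$,
\begin{align*}
\K_f(0,t)&=c_0+b_1t+c_2t^2+b_3t^3+\cdots,\\
-\K_{1/f}(0,t)&=b_0+c_1t+b_2t^2+c_3t^3+\cdots.
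\end{align*}
A convergent power series is the Taylor series of its sum, and \eqref{coeffs} follows. The last assertion is Proposition \ref{PropDer}, applied to $f$ and to $1/f$.
\end{proof}

\begin{remark}
The smoothness of $q_f$ is needed only for \eqref{dtK}. If $q_f$ is merely continuous, define the kernels by the integral equation \eqref{inteq}, which is all that the estimate \eqref{estimate} requires. The sums $U_N$, $V_N$ are of class $C^2$, so the proof of \eqref{Kf}--\eqref{coeffs} is unchanged. The derivatives in \eqref{coeffs} then exist because $\K_f(0,t)$ and $\K_{1/f}(0,t)$ are sums of power series.
\end{remark}

\begin{example}
Formula \eqref{dtK} gives $\partial_t\K_f(0,0)=\frac14q_f(0)$ and $\partial_t^2\K_f(0,0)=\frac18\bigl(q_f'(0)-2hq_f(0)\bigr)$. Using the same equalities for $1/f$, we find
\[
c_0=\frac h2,\qquad b_1=\frac{q_f(0)}4,\qquad c_1=\frac{q_f(0)-2h^2}4,\qquad c_2=b_2=\frac{q_f'(0)-2hq_f(0)}{16}.
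\]
Take $f(x)=1+x$ and $b<1$, as in \cite{KrT2012}. Then $u_0=1+x$ and $u_1=x$, so $g_1=\frac12u_0-\frac12u_1$ and $g_2=0$, in agreement with these values. Theorem \ref{ThMain} recovers the known kernels
\[
\K_f=\frac12,\qquad\K_{1/f}=-\frac12v_0+\frac12v_2=\frac{t-1}{2(1+x)}.
\]
\end{example}

\end{document}
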